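\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\mm}{\mathsf m}
\newcommand{\cc}{\mathsf c}
\newcommand{\st}{\mathfrak t}

\title[Optimal macroscopic limits]{Optimal macroscopic limits of a pathway-based kinetic model for E.~coli chemotaxis for all sizes of the gradient}
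\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Population-level models of E.~coli chemotaxis should follow from the signalling pathway of a single cell. Sun and Tang derived such models in one dimension for a constant gradient of bounded size. We treat the same pathway in every dimension, with signals that vary in space and time. If $\eps$ is the scaled run length and $\lambda$ is the size of the gradient, a single drift-diffusion equation approximates the density with Wasserstein error $O(\eps\max(1,\lambda))$. This order is optimal for every $\lambda$, and the density obeys a closed equation in the limit exactly when $\eps\lambda\to0$. The estimate contains the Keller--Segel and hyperbolic limits. It also gives a new limit, for $1\ll\lambda\ll1/\eps$, in which the drift is inversely proportional to the gradient. In this last regime the estimate requires a nonvanishing gradient. For signals with nondegenerate critical points we identify the limit separately.
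\end{abstract}

\maketitle

\section{Introduction}

An E.~coli cell swims along straight runs and picks a new direction at each tumble. Its tumbling frequency is set by the activity of its receptors. The activity reacts at once to the attractant, and methylation then brings it back to a preferred level. The kinetic model of \cite{SWOT,STY,ST} records this mechanism in the density $p(t,x,v,m)$ of cells with velocity $v$ and methylation level $m\in\R$:
\begin{equation}\label{eq:kin}
\del_tp+v\cdot\nabla_xp+\del_m\big[k_R(1-2a)p\big]=Z\,(\av p-p),
\qquad a=\frac1{1+e^{-y}},\quad y=N\alpha_0(m-M).
\end{equation}
Here $\av\cdot$ is the velocity average and $a$ is the activity. The level $M(t,x)$ equals $\alpha_0^{-1}\ln S$ plus a constant, where $S$ is the attractant concentration. The constants $k_R,N,\alpha_0$ are positive. The frequency has the Hill form $Z=Z_-+(Z_+-Z_-)a^{n_H}$.

Keller--Segel equations were first obtained from models of this kind by moment closure \cite{EO,STY}. Rousset and Samaey \cite{RS} proved a diffusion limit for weak gradients, where the internal state stays near equilibrium. Limits towards kinetic equations without internal state are proved in \cite{PTV,Bl}.

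Sun and Tang \cite{ST} asked for the macroscopic equation for all ranges of the gradient. They studied \eqref{eq:kin} in one dimension, with two velocities and a constant gradient. For small gradients they obtained transport and Keller--Segel limits without a rate. For gradients of order one they proved convergence of the distribution integrated in $x$, and derived the transport equation formally. Perthame, Sun, Tang and Yasuda \cite{PSTY} considered linear adaptation and a constant gradient in any dimension. They constructed the equilibrium and found a drift and a positive diffusion matrix. Their limits are formal, in that convergence is assumed.

In this paper we prove one error estimate which covers all these regimes of \eqref{eq:kin}, and we show that it is optimal. It holds in any dimension, for non-uniform and time-dependent signals and for initial data far from equilibrium. The gradient may tend to infinity, up to the threshold at which a description by the density alone becomes impossible.

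We use perturbed test functions \cite{PSV}. The macroscopic equation is of the type known in averaging theory as Hasselmann's approximation \cite{BK}. Averaging theorems such as \cite{BK,FGR,RX} concern a fixed fast dynamics. Here the fast dynamics degenerates at both ends of the range. Its equilibrium collapses to a point in $y$ as the gradient vanishes, and its relaxation time diverges as the gradient grows. The main work is an estimate for the cell problem which is uniform in the gradient.

In Section 2 we state the results, read off the limits and solve the cell problem. Section 3 compares the coefficients with the findings of \cite{ST}. Section 4 proves the error estimate and its optimality, and treats critical points. Section 5 concludes.

\section{Asymptotics}

Let $d\ge1$ and let $\VV\subset\R^d$ be a closed ball centred at the origin. New velocities are drawn from an $O(d)$-invariant probability measure $\nu$ on $\VV$ which is not concentrated at $0$. We write
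\[
\av F=\int_\VV F\,d\nu,\qquad QF=\av F-F,\qquad \sigma^2=\av{v_1^2},\qquad k=N\alpha_0k_R,\qquad h(y)=k\tanh(y/2).
\]
We assume that $Z=Z(y)$ is smooth, that $\inf Z>0$, and that $|Z^{(j)}(y)|\le C_je^{-c|y|}$ for $j\ge1$. This includes every Hill exponent $n_H>0$. Put $Z_\pm=Z(\pm\infty)$.

We consider signals $N\alpha_0M=(\lambda/\eps)\,U(t/\tau,\eps x)$ with $\eps,\lambda>0$, and set
\begin{equation}\label{eq:scales}
\ell=\max(1,\lambda),\qquad\delta=\eps\ell,\qquad
\tau=\min\Big(\frac1{\eps^2},\frac{\ell^2}{\eps\lambda}\Big),\qquad\eta=\eps^2\tau .
\end{equation}
The drift will be of size $\lambda/\ell^2$, so $\tau$ is the shorter of the diffusion time and the drift time. From now on $t,x$ denote the arguments of $U$. The distribution $f_t$ of $(x,v,y)$ satisfies $\frac d{dt}\int\Phi\,df_t=\int\cG\Phi\,df_t$, where
\begin{equation}\label{eq:gen}
\begin{gathered}
\cG=\del_t+\eps\tau\,v\cdot\nabla_x+\tau L,\qquad
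L=-\big(h(y)+s+v\cdot G\big)\del_y+Z(y)Q,\\
G=\lambda\nabla U,\qquad s=\frac\lambda{\eps\tau}\,\del_tU .
\end{gathered}
\end{equation}
Let $\rho_t$ be the $x$-marginal of $f_t$. The macroscopic coefficients come from $L$ with $(s,G)$ frozen.

\begin{prop}\label{prop:coef}
Let $|s|<k$ and $G\in\R^d$.

\noindent(a) The operator $L$ has a unique invariant probability measure $\Pi$. Write $\Pi F=\int F\,d\Pi$. The problem
\[
-L\chi=v-\kappa,\qquad\kappa=\Pi v,\qquad\av\chi|_{y=0}=0
\]
has a unique smooth solution whose derivatives of all orders grow at most polynomially. The drift $\kappa$ and the symmetric part $D$ of $\Pi[(v-\kappa)\otimes\chi]$ are smooth in $(s,G)$.

\noindent(b) The drift is odd in $G$. Moreover $\nabla_G\kappa(0,0)=\kappa_0I$ and $D(0,0)=D_0I$, where
\begin{equation}\label{eq:small}
\kappa_0=\frac{\sigma^2Z'(0)}{Z(0)\,(Z(0)+k/2)},\qquad D_0=\frac{\sigma^2}{Z(0)}.
\end{equation}

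\noindent(c) Uniformly for $|s|\le k_1<k$, we have $C^{-1}I\le D\le CI$ for all $G$, and as $|G|\to\infty$
\begin{equation}\label{eq:large}
\kappa=\gamma(s)\frac G{|G|^2}+O(|G|^{-2}),\qquad
\gamma(s)=\frac{(k^2-s^2)(Z_+-Z_-)}{Z_+(k+s)+Z_-(k-s)}.
\end{equation}
\end{prop}

We state the main results and their consequences before proving the proposition.

\subsection{Asymptotic limits}
Fix $T>0$, $k_1\in(0,k)$ and $c_0\in(0,1]$. We make three assumptions on $[0,T]\times\R^d$.
\begin{itemize}
\item[(H1)] $U$ is smooth and its derivatives of positive order are bounded.
\item[(H2)] $|s|\le k_1$.
\item[(H3)] $1+|G|\ge c_0\ell$.
\end{itemize}
Condition (H2) says that the signal at a fixed point changes more slowly than the maximal methylation rate. It holds for every stationary signal. Condition (H3) is no restriction for bounded $\lambda$, and it holds for all $\lambda$ if $\inf|\nabla U|>0$. Let $\bar\rho$ solve
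\begin{equation}\label{eq:macro}
\del_t\bar\rho+\nabla\cdot(\bar\kappa\,\bar\rho)=\eta\,\nabla\cdot\big(D(s,G)\nabla\bar\rho\big),
\qquad\bar\kappa=\eps\tau\,\kappa(s,G),\qquad\bar\rho_0=\rho_0 .
\end{equation}
We denote the 1-Wasserstein distance by $W_1$.

\begin{thm}\label{thm:main}
Assume (H1)--(H3). There is $\delta_0>0$ such that for every $\mu>0$, all $\eps,\lambda$ with $\delta\le\delta_0$, and every initial probability measure $f_0$,
\begin{equation}\label{eq:main}
\sup_{t\le T}W_1(\rho_t,\bar\rho_t)\le C\,\eps\max(1,\lambda)\,\mm,
\qquad\mm=\int e^{\mu|y|/\ell^2}df_0 .
\end{equation}
Moreover, if $F(v,y)$ and $\zeta(t,x)$ belong to $C_b^\infty$, then
\begin{equation}\label{eq:loc}
\Big|\int_0^T\Big(\int\zeta F\,df_t-\int\zeta\,\Pi F\,d\bar\rho_t\Big)dt\Big|\le C_{F,\zeta}\,\delta\,\mm .
\end{equation}
The constants do not depend on $\eps,\lambda,f_0$. If $U=U(x)$ is linear, the constant in \eqref{eq:main} does not depend on $T$ either.
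\end{thm}

\begin{thm}\label{thm:opt}
Let $Z_+\ne Z_-$ and $U=x_1$. There are $c,Y,\eps_0>0$ with the following property. For all $\eps\le\eps_0$ and all $\lambda>0$ there are two initial data, both supported in $\{x=0,\ v\in\operatorname{supp}\nu,\ |y|\le Y\ell^2\}$, whose densities satisfy
\[
\int_0^TW_1(\rho^1_t,\rho^2_t)\,dt\ge c\min(1,\delta).
\]
\end{thm}

So on this class of data no approximation computed from $\rho_0$ and the signal can improve the order in \eqref{eq:main}. None can converge unless $\eps\lambda\to0$.

To obtain the limits, drive the diffusion process of \eqref{eq:macro} and that of the limit equation by the same Brownian motion, and apply Gronwall's inequality. The errors below are in $W_1$, for bounded $\mm$.

\subsubsection*{Case I: $\lambda=1$}
Here $\eta=\eps$. With error $O(\sqrt\eps)$ the limit is
\[
\del_t\rho+\nabla\cdot\big(\kappa(\del_tU,\nabla U)\rho\big)=0 .
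\]
Keeping the diffusion term in \eqref{eq:macro} reduces the error to $O(\eps)$.

\subsubsection*{Case II: $\eps\le\lambda\ll1$}
Here $\eta=\eps/\lambda$, $s=\lambda^2\del_tU$ and $\bar\kappa=\kappa_0\nabla U+O(\lambda^2)$. If $\lambda\gg\eps$, the limit is $\del_t\rho+\nabla\cdot(\kappa_0\rho\nabla U)=0$, with error $O(\sqrt{\eps/\lambda}+\lambda^2)$. If $\lambda=\eps$, it is the Keller--Segel equation $\del_t\rho+\nabla\cdot(\kappa_0\rho\nabla U)=D_0\Delta\rho$, with error $O(\eps)$.

\subsubsection*{Case III: $1\ll\lambda\ll1/\eps$}
Here $\eta=\eps\lambda$ and $s=\del_tU$. With error $O(\sqrt{\eps\lambda}+1/\lambda)$ the limit is
\begin{equation}\label{eq:inverse}
\del_t\rho+\nabla\cdot\Big(\gamma(\del_tU)\frac{\nabla U}{|\nabla U|^2}\,\rho\Big)=0 .
\end{equation}

\subsection{The leading order distribution}
We change the internal variable so that the tumbling rate becomes constant. Put
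\[
z=\int_0^yZ,\qquad\theta=\frac1Z,\qquad H=h+s,\qquad w=v\cdot G,\qquad b=H+w,\qquad\xi=z-w .
\]
We regard $\theta$ and $H$ as functions of $z$. Their $z$-derivatives decay exponentially, and $H'>0$. Then
\[
\cL:=\theta L=-b\,\del_z+Q .
\]
Since $\av w=0$, every $C^2$ function $\Lambda$ satisfies, with $\xi'=z-v'\cdot G$,
\begin{equation}\label{eq:ito}
\cL\Lambda(\xi)=-H\Lambda'(\xi)+\int\big[\Lambda(\xi')-\Lambda(\xi)-\Lambda'(\xi)(\xi'-\xi)\big]\,d\nu(v').
\end{equation}
Let $\cC$ be the space of smooth functions of $(s,G,v,z)$ each of whose derivatives is bounded by a polynomial in $|z|$, locally uniformly in $(s,G)\in(-k,k)\times\R^d$.

\begin{lem}\label{lem:solve}
The operator $L$ has a unique invariant probability measure $\Pi$. For $F\in\cC$ there are a unique $\psi\in\cC$ and a unique $\cc(s,G)$ such that
\begin{equation}\label{eq:cell}
-\cL\psi=F-\cc\,\theta,\qquad\av\psi|_{z=0}=0 .
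\end{equation}
The function $\cc=\Pi(ZF)$ is smooth. The bounds on $\psi,\cc$ and their derivatives depend on $F$ only through its bounds in $\cC$.
\end{lem}

\begin{proof}
We use the intertwining relation $\del_z(-\cL)=A\del_z$, where $A=-\cL+H'$. (See \cite{CJ} for this device in another setting.) Let $V_t$ be resampled from $\nu$ at rate one, and let $\dot z_t=-b(V_t,z_t)$. The semigroup generated by $-A$ is
\[
P_tF=\E\big[F(V_t,z_t)\,e^{-\int_0^tH'(z_{t'})dt'}\big].
\]
By \eqref{eq:ito}, $\Lambda_n=(1+\xi^2)^{(n+1)/2}$ satisfies $-\cL\Lambda_n\ge c(1+|z|)^n$ for large $|z|$. Since $H'>0$, we get $A(\Lambda_n+C)\ge c(1+|z|)^n$ everywhere if $C$ is large. Thus $A^{-1}:=\int_0^\infty P_t\,dt$ preserves polynomial growth. In particular $\int_0^\infty t^nP_t1\,dt=n!\,A^{-n-1}1$ has polynomial growth.

The jumps of $V$ do not depend on $(s,G,v,z)$, and the linearized flow does not expand because $H'>0$. So all derivatives of $z_t$ in these variables grow at most polynomially in $t$. Each derivative of $P_tF$ is therefore bounded by $C(1+t+|z|)^nP_t1$ for some $n$. Hence $A^{-1}$ maps $\cC$ to itself and inverts $A$ there.

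Let $q=A^{-1}F_z$, so that $\del_z(bq)-Qq=F_z$. Then $\bar F=\av{F-bq}$ does not depend on $z$. The function
\[
\psi=F-\bar F-bq+\int_0^z\av q
\]
satisfies $\psi_z=q$, $-\cL\psi=F-\bar F$ and $\av\psi(0)=0$.

By the inequalities for $\Lambda_n$ and the Krylov--Bogoliubov argument, $\cL$ has an invariant probability measure $\pi$, and any such measure has all moments. Then $\pi F=\bar F$, so $\pi$ is unique. The same follows for $\Pi=\theta\pi/\pi(\theta)$. Applying the construction to $F-\cc\theta$ with $\cc=\pi F/\pi\theta$ solves \eqref{eq:cell}. Finally, $\cL\psi=0$ implies $A\psi_z=0$, so $\psi_z=0$ and $Q\psi=0$. This gives uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coef}(a),(b)]
Part (a) follows from Lemma \ref{lem:solve}. By uniqueness, $\kappa,\chi,D$ are equivariant under $O(d)$. So $\kappa$ is odd in $G$ and parallel to $G$.

For $G=0$, the measures $\pi$ and $\Pi$ both equal $\nu$ times the point mass at the zero of $H$, and $H\chi_z+\chi=\theta v$. At that zero $\chi=\theta v$ and $\chi_z=\theta'v/(1+H')$. In particular $D(s,0)=\sigma^2\theta I>0$. Differentiating $-\cL\chi=\theta(v-\kappa)$ in $G$ and integrating against $\pi$ gives $\pi(\theta)\,\del_{G_j}\kappa=-\pi(v_j\chi_z)$. For $s=0$ the zero is $z=0$, where $\theta'=-Z'(0)/Z(0)^3$ and $H'=k/(2Z(0))$. This gives \eqref{eq:small}.
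\end{proof}

\subsection{Estimates for large gradients}
Fix $C_0\ge2$ and let
\[
\cP_\ell=\{(s,G):|s|\le k_1,\ c_0\ell\le1+|G|\le C_0\ell\}.
\]
All bounds in this subsection are uniform in $\ell\ge1$ and $(s,G)\in\cP_\ell$. The exponent $\mu>0$ is always taken sufficiently small.

For $\Lambda=\cosh(\mu\xi/\ell^2)$, formula \eqref{eq:ito} gives $\ell^2L\Lambda=-\mu ZH\sinh(\mu\xi/\ell^2)+O(\mu^2\Lambda)$. Separating the regions $|\xi|\ge\ell^2/\mu$ and $|\xi|<\ell^2/\mu$, we find
\begin{equation}\label{eq:lyap}
\ell^2L\Lambda\le C-c\mu\Lambda,\qquad\text{and hence}\qquad\Pi e^{\mu|z|/\ell^2}\le C_\mu .
\end{equation}
Here $c$ does not depend on $\mu$, and the lower bound on $|G|$ is not used.

There are three scales in $z$. The coefficients vary on the scale $1$, a run has length $\ell$, and the weight in \eqref{eq:lyap} has scale $\ell^2$. Our norms reflect this. Choose $v_*>0$ with $\nu(|v_1|\le v_*)<1$, then $C_1$ with $|b|\le C_1\ell$, and then $C_2>C_1$ so large that
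\[
\vartheta:=\nu(|v_1|\le v_*)\,(1-C_1/C_2)^{-1}<1 .
\]
Define
\[
F^*(z)=\sup_{v\in\VV,\,z'\in\R}|F(v,z')|\,e^{-|z-z'|/(C_2\ell)},\qquad
\omega_\mu=e^{-\mu|z|/\ell^2},\qquad\|F\|_{j,\mu}=\|F\omega_\mu\|_{L^j(d\nu\,dz)} .
\]
We have $F^{**}=F^*$, and $F^*$ changes by a bounded factor over distances $O(\ell)$. Therefore
\begin{equation}\label{eq:point}
F^*\omega_\mu\le C\ell^{-1}\|F^*\|_{1,\mu}.
\end{equation}
Let $\del$ stand for any of $\del_z$ and $\ell^{-1}\del_{v_i}$. Let $\Gamma$ stand for any of
\[
\del_s,\qquad\del_{G_i},\qquad G\cdot\nabla_G,\qquad
\Omega_{ij}=G_j\del_{G_i}-G_i\del_{G_j}+v_j\del_{v_i}-v_i\del_{v_j}.
\]
Products of these are written $\del^\alpha$ and $\Gamma^\beta$. Each $\Gamma$ commutes with $\av\cdot$, each $[\Gamma,\del]$ is $0$ or some $\pm\del$, and $\Gamma b\in\{1,v_i,w,0\}$.

We consider families of functions in $\cC$, indexed by $\ell$, which are bounded in $\cC$ when $\ell$ is bounded. Three classes of families are defined by the following bounds, required for all $\alpha,\beta,\mu$ and all $\del$:
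\begin{align*}
F\in\cB:&\quad\|(\del^\alpha\Gamma^\beta F)^*\|_{1,\mu}\le C_{\alpha,\beta,\mu};\\
F\in\cF:&\quad\del F\in\cB,\qquad\|\av{\Gamma^\beta F}\|_{1,\mu}+\|\Gamma^\beta F\|_{2,\mu}\le C_{\beta,\mu};\\
\psi\in\cS:&\quad\del\psi\in\cB,\qquad\av\psi|_{z=0}=0,\qquad\|Q\Gamma^\beta\psi\|_{2,\mu}\le C_{\beta,\mu}.
\end{align*}
A \emph{symbol} is a function of $(s,G)$ which is bounded together with all its $\Gamma$-derivatives. Multiplication by a symbol preserves each class. We need four elementary facts.

\smallskip\noindent(F1) By \eqref{eq:point}, $\cB\subset\cF$. Functions of $(s,v,z)$ in $C_b^\infty$ multiply $\cB$ into itself and belong to $\ell^2\cB$. They belong to $\ell\cB$ if they decay exponentially in $z$ with all their derivatives.

\smallskip\noindent(F2) If $\psi\in\cS$ and $u=\av\psi$, then $u\in\cS$ and
\[
|\psi|\le C_\mu/\omega_\mu,\qquad\psi\in\ell^2\cB,\qquad Q\psi,\ \theta'\psi\in\ell\cB,\qquad\del_z(\theta u)\in\cB .
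\]
Indeed $|u|\omega_\mu\le\|\psi_z^*\|_{1,\mu}$ and $(Q\psi)^*\le C(\nabla_v\psi)^*$, and \eqref{eq:point} applies. For the last claim use also $|u|\omega_\mu\le C|z|/\ell$. The same bounds hold for $\Gamma^\beta\psi$.

\smallskip\noindent(F3) The identity
\[
(1+|G|^2)\del_{G_i}=\del_{G_i}+G_i\,G\cdot\nabla_G+\sum_jG_j\big(\Omega_{ij}-v_j\del_{v_i}+v_i\del_{v_j}\big)
\]
shows that $\ell\del_{G_i}\cS\subset\cS+\ell\cB$. The part in $\ell\cB$ is absent for functions independent of $v$. Likewise $\ell\del_{G_i}$ preserves symbols.

\smallskip\noindent(F4) If $B\in\cB$, then $B^\#=\sup_{\cP_\ell}B^*$ satisfies $\|B^\#\|_{1,\mu}\le C_\mu$. This is clear for bounded $\ell$. For large $\ell$ write $G=\ell rOe_1$ and $v=O\tilde v$ with $O\in O(d)$. The parameters $(s,\log r,O)$ range over a set of fixed size, and derivatives in them are fields $\Gamma$. Sobolev's inequality in these parameters bounds $B^\#$ by finitely many integrals of $(\Gamma^\beta B)^*$ over the parameters.

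\begin{lem}\label{lem:key}
If $F\in\cF$, then the solution of \eqref{eq:cell} satisfies $\psi\in\cS$, and $\ell^2\cc$ is a symbol.
\end{lem}

\begin{proof}
Fix $\mu$. By Lemma \ref{lem:solve} we may assume that $\ell$ is large in terms of $\mu$. Put $u=\av\psi$, $g=\psi-u$, $q=\psi_z$ and $\tilde F=F-\cc\theta$. The equation reads
\begin{equation}\label{eq:bq}
bq+g=\tilde F .
\end{equation}
The following quantities are finite by Lemma \ref{lem:solve}:
\[
N_F=\|\av F\|_{1,\mu}+\|F\|_{2,\mu}+\|F_z^*\|_{1,\mu},\qquad E=\|g\|_{2,2\mu},\qquad K=N_F+E+\ell^2|\cc| .
\]
In the first three steps we prove $K\le CN_F$.

\smallskip\noindent\emph{Step 1: the derivative.}
Let $\varphi$ have polynomial growth and let $j\ge0$. Integration along $\dot z=-b$ gives
\begin{equation}\label{eq:char}
b\varphi_z+(1+jH')\varphi=R\quad\Longrightarrow\quad\varphi^*\le(1-C_1/C_2)^{-1}R^* .
\end{equation}
Suppose instead that the right-hand side is $R+\av\varphi$. Use \eqref{eq:char} on the set $|w|\le v_*|G|$, and $|b|\ge c\ell$ on its complement. This gives $|\av\varphi|\le\vartheta(R^*+\av\varphi^*)+C\ell^{-1}\av{|b\varphi|}$. Since $\vartheta<1$,
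\begin{equation}\label{eq:split}
b\varphi_z+(1+jH')\varphi=R+\av\varphi\quad\Longrightarrow\quad\varphi^*\le CR^*+C\ell^{-1}\av{|b\varphi|}^* .
\end{equation}
Apply this to $\varphi=q$, with $j=1$ and $R=\tilde F_z$. The function $\mathsf e=\av{|bq|}=\av{|\tilde F-g|}$ satisfies $|\mathsf e'|\le\tilde F_z^*+2q^*$. Comparing it with its mean over an interval of length $\iota\ell$, where $0<\iota\le1$, we get
\[
\mathsf e^*\le C_\iota\,J*\mathsf e+C\iota\ell\,(\tilde F_z^*+q^*),\qquad J(z)=\ell^{-1}e^{-|z|/(C_2\ell)} .
\]
For small $\iota$ it follows that $q^*\le C\tilde F_z^*+C\ell^{-1}J*\mathsf e$. Convolution with $J$ is bounded for $\|\cdot\|_{1,3\mu}$, and $\|\cdot\|_{1,3\mu}\le C\ell\|\cdot\|_{2,2\mu}$. Hence
\begin{equation}\label{eq:q}
\|q^*\|_{1,3\mu}\le CK,\qquad|u|\,\omega_{3\mu}\le CK .
\end{equation}
By \eqref{eq:point}, $q^*(0)\le CK/\ell$. Comparing $g(\cdot,0)$ with its mean over $[0,\ell^{2/3}]$ gives $\av{g^2}^{1/2}(0)\le CK\ell^{-1/3}$. As $u(0)=0$, we conclude that
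\begin{equation}\label{eq:near}
\av{g^2}^{1/2}\le\av{\psi^2}^{1/2}\le CK\ell^{-1/3}(1+|z|)\,e^{|z|/(C_2\ell)} .
\end{equation}

\noindent\emph{Step 2: the energy.}
Multiply \eqref{eq:bq} by $\psi\omega$, with $\omega=\omega_{4\mu}$, and integrate:
\[
E^2+\frac{2\mu}{\ell^2}\int\operatorname{sgn}(z)\av{b\psi^2}\,\omega
=\frac12\int H'\av{\psi^2}\,\omega+\int\big(\av{\tilde F}u+\av{Fg}\big)\omega .
\]
We have $\operatorname{sgn}(z)H\ge k-k_1-Ce^{-c|z|}$. Since $\av w=0$, we also have $|\av{w\psi^2}|\le C_3\ell\av{\psi^2}^{1/2}\av{g^2}^{1/2}$, with $C_3$ independent of $\mu$. Let $P^2=\ell^{-2}\int\av{\psi^2}\omega$. Using \eqref{eq:near} for the exponentially localized terms and \eqref{eq:q} for $u$, we obtain
\[
E^2+2\mu(k-k_1)P^2\le2C_3\mu PE+C\ell^{-2/3}K^2+C(N_F+\ell^2|\cc|)K .
\]
For small $\mu$ the first term on the right is absorbed. Thus
\begin{equation}\label{eq:E}
E^2\le C\ell^{-2/3}K^2+C(N_F+\ell^2|\cc|)K .
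\end{equation}

\noindent\emph{Step 3: the constant.}
We test the equation against an approximate equilibrium. Let $\Sigma=\av{w^2}=\sigma^2|G|^2$ and
\[
\omega_*=\exp\Big(-\frac1\Sigma\int_0^zH\Big),\qquad\varphi=\omega_*\Big(1-\frac{wH}\Sigma\Big).
\]
Then $\int\omega_*\ge c\ell^2$, and $\omega_*\le C\omega_{4\mu}$ for small $\mu$. The formal adjoint of $\cL$ gives
\[
\cL^\dagger\varphi=\del_z(b\varphi)+Q\varphi=\del_z\Big[\omega_*H\Big(1-\frac{w^2+wH}\Sigma\Big)\Big].
\]
This has zero velocity average and is bounded by $C(H'+\ell^{-2})\omega_*$. By \eqref{eq:near} and the Cauchy--Schwarz inequality,
\[
\Big|\int\av{\tilde F\varphi}\Big|=\Big|\int\av{g\,\cL^\dagger\varphi}\Big|\le CK\ell^{-1/3}+CE\ell^{-1}.
\]
Also $|\int\av{F\varphi}|\le CN_F$ and $\int\av{\theta\varphi}\ge c\ell^2$. So $\ell^2|\cc|\le CN_F+CK\ell^{-1/3}$. With \eqref{eq:E} this gives $K^2\le CN_FK+C\ell^{-1/3}K^2$. Hence $K\le CN_F$ for large $\ell$.

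\smallskip\noindent\emph{Step 4: the derivatives $\del^\alpha$.}
Let $j\ge2$. Differentiate \eqref{eq:bq} in $z$, first $j$ times and then $j-1$ times. We see that \eqref{eq:split} applies to $\varphi=\del_z^j\psi$. Both $R$ and $b\varphi$ are controlled by derivatives of $\tilde F$ of positive order and by $(\del_z^i\psi)^*$ for $1\le i<j$.

If $\del^\alpha$ contains a $v$-derivative, then $\del^\alpha u=0$, and \eqref{eq:char} applies to $\del^\alpha\psi$. Now $R$ consists of $\del^\alpha\tilde F$ and of derivatives of $\psi$ of positive order. These have fewer $v$-derivatives, or as many $v$-derivatives and fewer $z$-derivatives. Their coefficients are bounded because $|G|\le C\ell$. By induction, all $\|(\del^\alpha\psi)^*\|_{1,3\mu}$ with $|\alpha|\ge1$ are bounded.

\smallskip\noindent\emph{Step 5: the derivatives $\Gamma^\beta$.}
Let $\cB_n,\cF_n,\cS_n$ be the classes defined with $|\beta|\le n$. We claim that $F\in\cF_n$ implies $\psi\in\cS_n$ and $|\Gamma^\beta\cc|\le C\ell^{-2}$ for $|\beta|\le n$. Since $\mu$ was arbitrary, the case $n=0$ is proved. Assume the claim for $n$ and let $F\in\cF_{n+1}$. Then
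\[
-\cL\Gamma\psi=\Gamma F-(\Gamma b)q-(\Gamma\cc)\theta,\qquad\av{\Gamma\psi}|_{z=0}=0 .
\]
The functions $q$ and $v_iq$ lie in $\cB_n\subset\cF_n$. By \eqref{eq:bq}, $wq=F-\cc\theta-g-Hq$ also lies in $\cF_n$. So the claim for $n$ applies to $\Gamma\psi$, and the induction is complete.
\end{proof}

The sources in our expansion will belong to the class
\[
\cR=\ell^2\cB+\sum_i\ell v_i\cS .
\]

\begin{lem}\label{lem:R}
Let $R\in\cR$ or $R=\ell v_i$. Then $\Pi R$ is a symbol, and $-\ell^2L\psi=R-\Pi R$ has a solution $\psi\in\cS$. In particular $\chi/\ell\in\cS$, and $\ell\kappa$ and $D$ are symbols.
\end{lem}

\begin{proof}
By Lemma \ref{lem:key} it suffices to check that $F=\ell^{-2}\theta R$ lies in $\cF$. For $R\in\ell^2\cB$ and for $R=\ell v_i$ this follows from (F1) and $\av v=0$. Let $R=\ell v_i\varphi$ with $\varphi\in\cS$. Then (F2) gives $\del F\in\cB$ and the $L^2$ bounds. It also gives $\av F=-\ell^{-1}\theta\av{v_iQ\varphi}\in\cB$. For the last assertion note that $(v-\kappa)\otimes\chi\in\cR$.
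\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coef}(c)]
Take $\ell=\max(1,|G|)$. The upper bound on $D$ is in Lemma \ref{lem:R}. Let
\[
\varrho=\frac{2k}{Z_+(k+s)+Z_-(k-s)},\qquad F_0=H+\gamma-\varrho ZH .
\]
The values of $\gamma$ and $\varrho$ make $F_0$ vanish at $z=\pm\infty$, so $\theta F_0\in\ell\cB$. By Lemma \ref{lem:key}, $\Pi F_0=O(1/\ell)$, and $-L\psi_0=F_0-\Pi F_0$ with $\psi_0\in\ell\cS$. From $-Ly=H+w$ and $-L\xi=ZH$ we get $-L(y-\varrho\xi)=w-\gamma+F_0$. Hence
\begin{equation}\label{eq:chi}
G\cdot\kappa=\gamma-\Pi F_0,\qquad G\cdot\chi=y-\varrho\xi-\psi_0 .
\end{equation}
This proves \eqref{eq:large}.

For $\psi\in\cC$, the identity $\Pi L(\psi^2)=0$ gives
\begin{equation}\label{eq:dir}
2\Pi(-\psi L\psi)=\Pi\Big[Z\int(\psi(v')-\psi(v))^2d\nu(v')\Big]\ge\Pi\big[Z\av{(Q\psi)^2}\big].
\end{equation}
For a unit vector $e$ and $\psi=e\cdot\chi$ the left side is $2e\cdot De$.

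We first show $D>0$, by an argument close to that of \cite{PSTY}. The case $G=0$ was settled above. Let $G\ne0$. The support of $\Pi$ is invariant under jumps and under the flow, and at each $z$ we have $b\neq0$ for some $v\in\operatorname{supp}\nu$. So the support of the $z$-marginal contains an interval. Suppose $e\cdot De=0$. On this interval $e\cdot\chi=u(z)$ for $v\in\operatorname{supp}\nu$, and so $(H+w)u'=\theta\,e\cdot(v-\kappa)$. Averaging against $v$ and against $1$ gives $Gu'=\theta e$ and $Hu'=-\theta\,e\cdot\kappa$. Then $H$ is constant on the interval, which is false.

By continuity it remains to treat large $|G|$. By symmetry we may take $e\perp G$ or $e\parallel G$. If $e\perp G$, then $\av{e\cdot\chi}=0$. Thus $e\cdot\chi=(e\cdot v)\int_0^\infty\exp(-t)\,\theta(z_t)\,dt$ along $\dot z=-b$, and $\av{(Q\,e\cdot\chi)^2}\ge\sigma^2\inf\theta^2$. In the parallel direction, $Q(G\cdot\chi)=-\varrho w-Q\psi_0$. By \eqref{eq:dir}, (F2) and \eqref{eq:lyap},
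\[
\Pi\big[Z\av{(Q\psi_0)^2}\big]\le C\,\Pi|\psi_0|\le C\ell,
\]
whereas $\av{\varrho^2w^2}\ge c\ell^2$. In both cases \eqref{eq:dir} gives $e\cdot De\ge c$.
\end{proof}

\section{Comparison with Earlier Results}

We report no new simulations, but Proposition \ref{prop:coef} bears on three findings of \cite{ST}.

\begin{itemize}
\item \emph{The threshold $g=1$.} For the velocities $\pm v_0$, the parameter of \cite{ST} is $g=v_0|G|/k$. The support of the equilibrium changes at $g=1$, and the cases $g<1$ and $g>1$ are treated separately there. The coefficients $\kappa$ and $D$ are nevertheless smooth across $g=1$.

\item \emph{Very large gradients.} Sun and Tang observed numerically that the drift reaches a maximum and then decreases, and suggested that it tends to a constant. For the kinetic model, \eqref{eq:large} shows that this constant is zero. For a stationary signal the drift speed is asymptotic to
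\[
\frac{Z_+-Z_-}{Z_++Z_-}\cdot\frac{\alpha_0k_R}{|\nabla\ln S|}.
\]

\item \emph{Small gradients.} The sensitivity stated in \cite{ST} corresponds in absolute value to $\sigma^2Z'(0)/Z(0)^2$. Formula \eqref{eq:small} corrects it by the factor $Z(0)/(Z(0)+k/2)$. This factor comes from the adaptation term in the flux equation, which is dropped there but has the same order as the terms kept. It is close to one for slow adaptation. A factor of this type appears in \cite{EO} for linear pathways.
\end{itemize}

\section{Rigorous Derivation}

\subsection{Well-posedness and a priori bounds}
The vector field in \eqref{eq:gen} is bounded and Lipschitz, and the jump rate is bounded. So \eqref{eq:gen} defines a Markov process $(X_t,V_t,z_t)$ for all times. Its law is the measure solution $f_t$ given by Duhamel's formula.

By linearity and the convexity of $W_1$, it suffices to prove Theorem \ref{thm:main} for a deterministic initial state. The process then stays in a bounded set up to time $T$, so Dynkin's formula applies to every function below. Put $\cE_t=e^{\mu|z_t|/\ell^2}$. Since $|z|\le C|y|$, we may decrease $\mu$ and take $\mm=\cE_0$.

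Let $t_a=\ell^2/\tau=\delta^2/\eta$ be the scaled adaptation time. For $\delta\le1$, \eqref{eq:scales} gives
\begin{equation}\label{eq:rel}
t_a\le\delta\le\eta\le1,\qquad\frac{\eta\lambda}\ell\le\delta,\qquad
\Big(s,\frac G\ell\Big)=\frac\lambda\ell\Big(\frac\delta\eta\del_tU,\nabla U\Big),
\end{equation}
and
\[
t_a\cG=\ell^2L+\delta\cA,\qquad\cA=\frac\delta\eta\del_t+\ell\,v\cdot\nabla_x .
\]
Take $C_0=2+\|\nabla U\|_\infty$. From now on the elements of $\cB,\cS,\cR$ are evaluated at $(s,G)(t,x)$. We also allow finite sums of them with coefficients bounded in $C_b^\infty([0,T]\times\R^d)$. Lemma \ref{lem:R} applies term by term. By (F2) and (F3), symbols are such coefficients, and
\begin{equation}\label{eq:AS}
\cS\subset\cR,\qquad\cA\cS\subset\cR .
\end{equation}

\begin{lem}\label{lem:mom}
Assume (H1), (H2) and $\delta\le\delta_0$. Then $\E\cE_t\le C\mm$ for all $t$. For every stopping time $\st\le T$ we have $\E\cE_\st\le C\mm\,t_a^{-1/2}$.
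\end{lem}

\begin{proof}
Since $|\cA w|\le C\ell^2$,
\begin{equation}\label{eq:GL}
t_a\cG\Lambda(\xi)=\ell^2L\Lambda(\xi)+O(\delta\ell^2)|\Lambda'(\xi)| .
\end{equation}
For $\Lambda=\cosh(\mu\xi/\ell^2)$ and small $\delta_0$, \eqref{eq:lyap} gives $t_a\cG\Lambda\le C-c\mu\Lambda/2$. This proves the first bound. The same inequality with $2\mu$ gives $\E\cE_\st^2\le C(\mm^2+1/t_a)$.
\end{proof}

\begin{lem}\label{lem:rem}
Let $R\in\cR$, and let $\st$ be a stopping time with values in $[t_0,t_1]\subset[0,T]$. Suppose that $\zeta(t,x)$ satisfies $|\zeta|+\delta|\nabla\zeta|+t_a|\del_t\zeta|\le1$ on this interval. Then
\[
\Big|\E\int_{t_0}^\st R\zeta\,dt\Big|\le C(t_1-t_0+t_a)\mm+Ct_a\E\cE_\st .
\]
Condition (H3) is needed only along the path up to time $\st$.
\end{lem}

\begin{proof}
For bounded $\ell$ we have $|R|\le C\cE$, and Lemma \ref{lem:mom} suffices. Let $\ell$ be large. By (F2) we may write $R=\ell^2B+\ell\,v\cdot u$, where $B\in\cB$ and $u\in\cS^d$ does not depend on $v$.

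For the first part let $\Lambda''=B^\#$ and $\Lambda(0)=\Lambda'(0)=0$. By (F4), $|\Lambda'(\xi)|+\ell^{-2}|\Lambda(\xi)|\le C\cE$. Between $\xi$ and $\xi'$ we have $\Lambda''\ge cB^\#(z)$. So the integral in \eqref{eq:ito} is at least $c\ell^2B^\#(z)$, and \eqref{eq:GL} gives
\[
t_a\cG(\ell^{-2}\Lambda)\ge c\ell^2B^\#-C\cE .
\]
Dynkin's formula and Lemma \ref{lem:mom} now bound $\E\int_{t_0}^\st\ell^2|B|\,dt$ as required.

For the second part let $\varphi=\ell^{-1}\theta\,v\cdot u$. By (F2) and (F3), $|\varphi|+|\nabla_{t,x}\varphi|\le C\cE/\ell$. Hence
\[
t_a\cG(\varphi\zeta)=-\ell\,v\cdot u\,\zeta-\ell Zb\,v\cdot\del_z(\theta u)\,\zeta+O(\cE).
\]
The middle term is at most $C\ell^2|\del_z(\theta u)|$ in absolute value. It is covered by the first part, because $\del_z(\theta u)\in\cB$. Dynkin's formula finishes the proof.
\end{proof}

\begin{lem}\label{lem:par}
Let $t_1\le T$, and let $\phi$ solve
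\begin{equation}\label{eq:back}
\del_t\phi+\bar\kappa\cdot\nabla\phi+\eta\nabla\cdot(D\nabla\phi)=0\qquad\text{on }[0,t_1],
\end{equation}
where $\phi(t_1)$ is a 1-Lipschitz function mollified at scale $\delta$. Put $r(t)=(\delta^2+\eta(t_1-t))^{1/2}$. Then for $j\ge1$
\[
|\nabla^j\phi|+t_a|\del_t\nabla^j\phi|\le C_jr^{1-j},\qquad\|\nabla\bar\rho_t\|_{L^1}\le C(\eta t)^{-1/2}.
\]
\end{lem}

\begin{proof}
The matrix $D$ is uniformly elliptic and bounded in $C_b^\infty$. The drift $\bar\kappa=(\eta/\delta)\ell\kappa$ is also bounded in $C_b^\infty$. This follows from $\eta/\delta\le\ell/\lambda$ and, when $\lambda<1$, from $\kappa(s,0)=0$. The derivatives of the associated stochastic flow therefore have bounded moments. This gives $|\nabla^j\phi|\le C\delta^{1-j}$.

Let $\Xi_t$ be the flow of $\bar\kappa$, and substitute $x=\Xi_t(\sqrt\eta\,x')$. Then \eqref{eq:back} becomes uniformly parabolic, with coefficients bounded in $C_b^\infty$ independently of $\eta$. For such an equation and an elapsed time $t\le T$, the derivatives of order $j$ of the fundamental solution in its two space variables are bounded by $Ct^{-(d+j)/2}e^{-c|x'-x''|^2/t}$ \cite[Chapter 9]{Fr}. This gives the bound on $\nabla\bar\rho_t$. Since constants solve \eqref{eq:back}, it also gives $|\nabla^j\phi|\le C(\eta(t_1-t))^{(1-j)/2}$. The bound on $\del_t\nabla^j\phi$ follows from \eqref{eq:back}, using $t_a\le r$ and $t_a\eta\le r^2$.
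\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi$ be as in Lemma \ref{lem:par}. Write $\cS[j]$ for sums of the derivatives $\del_x^\alpha\phi$, $1\le|\alpha|\le j$, with coefficients in $\cS$. Define $\cR[j]$ in the same way. By \eqref{eq:back},
\[
\frac\delta\eta\del_t\phi=-\ell\kappa\cdot\nabla\phi-\delta\,\nabla\cdot(D\nabla\phi).
\]
Together with \eqref{eq:AS} this shows that
\begin{equation}\label{eq:step}
\cA\,\cS[j]\subset\cR[j+1]+\delta\,\cR[j+2].
\end{equation}

\noindent\emph{Step 1: the correctors.}
Let $\phi_1=\ell^{-1}\chi\cdot\nabla\phi\in\cS[1]$. Then $\ell^2L\phi_1+\cA\phi=-\delta\nabla\cdot(D\nabla\phi)$. Hence $t_a\cG(\phi+\delta\phi_1)\in\delta^2R_2+\delta^3\cR[3]$, where
\[
R_2=\big((v-\kappa)\otimes\chi-D\big):\nabla^2\phi
+\big(\cA(\chi/\ell)-(\chi\cdot\nabla_x)\kappa-\nabla_x\cdot D\big)\cdot\nabla\phi\ \in\ \cR[2].
\]
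The first term has zero $\Pi$-average by the definition of $D$. Every part of the second term contains a derivative of $(s,G/\ell)$. So \eqref{eq:rel} and Lemma \ref{lem:R} give $\eta|\Pi R_2|\le C\eta\lambda/\ell\le C\delta$.

By Lemma \ref{lem:R} there is $\phi_2\in\cS[2]$ with $-\ell^2L\phi_2=R_2-\Pi R_2$. By \eqref{eq:step},
\[
t_a\cG(\phi+\delta\phi_1+\delta^2\phi_2)\in\delta^2\Pi R_2+\delta^3R_3+\delta^4\cR[4]
\]
for some $R_3\in\cR[3]$. Put $\Theta=\Pi R_3$ and choose $\phi_3\in\cS[3]$ with $-\ell^2L\phi_3=R_3-\Theta$. Then $\Phi=\phi+\delta\phi_1+\delta^2\phi_2+\delta^3\phi_3$ satisfies
\begin{equation}\label{eq:GPhi}
\cG\Phi=\eta\,\Pi R_2+\eta\delta\,\Theta+\eta\delta^2R_4+\eta\delta^3R_5,\qquad R_j\in\cR[j].
\end{equation}
By (F2) and Lemma \ref{lem:par}, $|\Phi-\phi|\le C\delta\cE$.

\smallskip\noindent\emph{Step 2: the remainders.}
Cut $[0,t_1]$ into intervals of length $t_a$, going backwards from $t_1$. The last one may be shorter. On the $n$-th interval, $n\delta^2\le r^2\le(n+1)\delta^2$. By Lemmas \ref{lem:mom}--\ref{lem:par}, the expected integral of $\eta\delta^{j-2}R_j$ over it is bounded in absolute value by
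\[
C\eta\delta^{j-2}\,t_a\mm\,(\delta\sqrt n)^{1-j}=C\delta\mm\,n^{(1-j)/2}.
\]
This is summable in $n$ for $j=4,5$. Also $\int\phi(0)\,d\rho_0=\int\phi(t_1)\,d\bar\rho_{t_1}$. So Dynkin's formula and \eqref{eq:GPhi} give
\begin{equation}\label{eq:almost}
\Big|\int\phi(t_1)\,d(\rho_{t_1}-\bar\rho_{t_1})\Big|\le C\delta\mm+\eta\delta\int_0^{t_1}\Big|\int\Theta\,d\rho_t\Big|\,dt .
\end{equation}

\noindent\emph{Step 3: the third order term.}
The function $\Theta$ is a combination of derivatives of $\phi$ of orders one to three, with coefficients bounded in $C_b^\infty$. Thus $|\Theta|\le Cr^{-2}$ and $|\nabla\Theta|\le Cr^{-3}$. The first bound alone would lose a factor $|\log\delta|$. As in inductive proofs of Berry--Esseen bounds \cite{Bo}, we use the unknown error $\mathsf w=\sup_{t\le T}W_1(\rho_t,\bar\rho_t)$, which is finite. We have
\[
\Big|\int\Theta\,d(\rho_t-\bar\rho_t)\Big|\le C\min(r^{-2},\mathsf wr^{-3})\le C\mathsf w^{1/2}r^{-5/2}.
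\]
One integration by parts gives
\[
\Big|\int\Theta\,d\bar\rho_t\Big|\le Cr^{-1}(\eta t)^{-1/2}\le\frac C{\eta\sqrt{t(t_1-t)}} .
\]
Since $\eta\,dt=-2r\,dr$ and $r\ge\delta$, the last term of \eqref{eq:almost} is at most $C\sqrt{\delta\mathsf w}+C\delta$. Mollification changes a 1-Lipschitz function by $O(\delta)$. Taking the supremum over such functions and over $t_1$, we get
\[
\mathsf w\le C\delta\mm+C\sqrt{\delta\mathsf w}.
\]
This proves \eqref{eq:main}.

If $U=U(x)$ is linear, the coefficients do not depend on $(t,x)$. Then $\Pi R_2=0$, and $\phi_j$ and $R_j$ contain only derivatives of order exactly $j$. The bounds of Lemma \ref{lem:par} hold for all times, by the explicit Gaussian kernel. So no constant above depends on $T$.

\smallskip\noindent\emph{Step 4: the internal state.}
The function $F$ in \eqref{eq:loc} lies in $\ell^2\cB\subset\cR$. Take $\psi\in\cS$ with $-\ell^2L\psi=F-\Pi F$. Then
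\[
t_a\cG(\psi\zeta)=-(F-\Pi F)\zeta+\delta\cA(\psi\zeta),\qquad\cA(\psi\zeta)\in\cR .
\]
Lemmas \ref{lem:mom} and \ref{lem:rem} give $|\E\int_0^T(F-\Pi F)\zeta\,dt|\le C\delta\mm$. The function $\zeta\,\Pi F$ is uniformly Lipschitz in $x$, so \eqref{eq:main} yields \eqref{eq:loc}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We first find two states with $v\in\operatorname{supp}\nu$ and $|z|\le\ell^2$ at which $\chi$ takes values $\chi^1,\chi^2$ with $|\chi^1-\chi^2|\ge c\ell$. For large $\lambda$, take $z=0$ and $z=\ell^2$ in \eqref{eq:chi}. The two values of $G\cdot\chi$ differ by $(Z_+^{-1}-\varrho)\ell^2+O(\ell)$, and $\varrho\ne Z_+^{-1}$ because $Z_+\ne Z_-$. For bounded $\lambda$, the oscillation of $\chi$ on $\operatorname{supp}\nu\times[-1,1]$ is continuous in $G$. It is positive because $-L\chi=v-\kappa$.

Start from these two states at $x=0$. Since $\cG(x+\eps\chi)=\bar\kappa$ is constant,
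\[
\E X^i_t=\bar\kappa t+\eps\chi^i-\eps\,\E\chi(V^i_t,z^i_t).
\]
Lemma \ref{lem:R} with $R=\chi/\ell$, followed by Dynkin's formula, gives $\int_0^T\E\chi\,dt=T\,\Pi\chi+O(\ell t_a)$. Therefore
\[
\int_0^TW_1(\rho_t^1,\rho_t^2)\,dt\ge\Big|\int_0^T(\E X_t^1-\E X_t^2)\,dt\Big|\ge cT\delta-C\delta^2 .
\]
This proves the theorem for $\delta\le\delta_1$, if $\delta_1$ is small.

Now let $\delta>\delta_1$. Then $\ell\to\infty$ as $\eps\to0$, while $\tau\le\ell^2/\delta_1^2$ and $\eta\in[\delta_1,1]$. Start instead from $z=\pm K\ell^2$ with $K$ large. The process $\xi_t$ has drift $O(\tau)$, and its martingale part has variance $O(\tau\ell^2)$. By Doob's inequality, $\pm z_t\ge\ell^2$ on $[0,T]$ except with probability $O(K^{-2})$. In that region $|Z-Z_\pm|\le Ce^{-c\ell^2}$.

So, except with probability $O(K^{-2})+o(1)$, we can couple $X$ exactly to a velocity jump process of constant rate $\tau Z_\pm$. By the central limit theorem, the position of that process is asymptotically centred Gaussian with covariance $2\eta t\sigma^2Z_\pm^{-1}I$. Testing against $\cos x_1$ gives
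\[
W_1(\rho^1_t,\rho^2_t)\ge\big|e^{-\eta t\sigma^2/Z_+}-e^{-\eta t\sigma^2/Z_-}\big|-CK^{-2}-o(1),
\]
uniformly in $\lambda$. Integrate in $t$, choose $K$ large, and then choose $\eps_0$ small.
\end{proof}

\subsection{Signals with critical points}
The drift in \eqref{eq:inverse} is singular where $\nabla U=0$. For stationary signals we can still identify the limit without (H3). Cells reach the local maxima in finite time and stay there.

\begin{prop}\label{prop:morse}
Let $Z$ be nondecreasing with $Z_+>Z_-$. Let $U=U(x)$ be a Morse function satisfying (H1) and $\liminf_{|x|\to\infty}|\nabla U|>0$. Suppose that $\rho_0$ is fixed and absolutely continuous, and that $\mm$ is bounded. If $\lambda\to\infty$ and $\eps\lambda\to0$, then $\rho_t$ converges weakly, for each $t$, to the image of $\rho_0$ under the flow
\[
\dot x=\gamma(0)\,\nabla U/|\nabla U|^2,
\]
stopped on arrival at a local maximum.
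\end{prop}

\begin{proof}
The orbits are gradient lines, and $U$ increases along them at the rate $\gamma(0)$. An orbit with finite lifetime $t_*$ converges to a critical point. The stable manifolds of the critical points other than maxima have measure zero. So the stopped flow $x(t)$ is defined for almost every starting point.

Fix such a point. By dominated convergence and the bound on $\mm$, it suffices to prove that $X_t\to x(t)$ in probability, uniformly over initial states with $|z|\le C\ell^2$. Note that $t_a=\eta=\delta$.

Let $t_1<t_*$ with $t_1\le T$. Let $\st$ be the exit time from a thin tube around the orbit, capped at $t_1$. Condition (H3) holds in the tube. Put $\phi=|x-x(t)|^2$ and $\phi_1=\ell^{-1}\chi\cdot\nabla\phi$. By \eqref{eq:large},
\[
\cG(\phi+\delta\phi_1)=\del_t\phi+\ell\kappa\cdot\nabla\phi+\delta\cA\phi_1\le C\phi+C/\lambda+\delta\cA\phi_1,
\]
and $\cA\phi_1\in\cR$. Lemmas \ref{lem:mom} and \ref{lem:rem} and Gronwall's inequality give
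\[
\E\,\phi(t\wedge\st,X_{t\wedge\st})\le C(\delta^{1/2}+\lambda^{-1}).
\]
Hence the exit probability tends to zero, and the claim holds for $t<t_*$.

Suppose that the orbit reaches a maximum $x_*$ at time $t_*\le T$. Let $\Psi=U+\frac\eps\lambda\big(y-\xi/Z(0)\big)$. Then $|\Psi-U|\le C\delta\cE$. Since $Z$ is nondecreasing,
\[
\cG\Psi=\big(Z(y)/Z(0)-1\big)h(y)+O(\delta)\ge-C\delta .
\]
Take a small open ball $\mathbb B$ around $x_*$ such that $U\le U(x_*)$ in $\mathbb B$ and $U\le U(x_*)-\iota$ on $\del\mathbb B$, with $\iota>0$. Choose $t_1<t_*$ with $x(t_1)\in\mathbb B$. Let $\st$ now be the first time $t\ge t_1$ at which $X_t\notin\mathbb B$, capped at $T$. Dynkin's formula and Lemma \ref{lem:mom} give $\E[U(X_\st)-U(X_{t_1})]\ge-C\delta^{1/2}$. Therefore
\[
\iota\,\limsup\mathbb P(X_\st\notin\mathbb B)\le U(x_*)-U(x(t_1)).
\]
Let $t_1\to t_*$, and then shrink $\mathbb B$. This proves the claim for $t\ge t_*$.
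\end{proof}

\begin{rmk}
Condition (H3) cannot be removed from Theorem \ref{thm:main} itself. Take $d=1$ with two velocities, $Z_+>Z_-$, $U=\sqrt{1+x^2}$ and $\lambda=\eps^{-2/3}$. Start from $x_0=\eps^{1/2}$ and $y=\lambda^2$. Then $\mm$ is bounded and $1/\lambda\ll x_0\ll\delta$.

By \eqref{eq:large}, $\bar\kappa\ge c/\min(x,1)$ for $x\ge x_0/2$. The diffusion \eqref{eq:macro} has scale density $D^{-1}\exp(-\int\bar\kappa/(\delta D))$, so it reaches $x_0/2$ with probability $O(\delta)$. It\^o's formula for $\int^xD^{-1}$ then gives $\bar\rho_T([cT,\infty))\to1$.

For the kinetic process,
\[
y_t=\lambda^2-\tau\int_0^th(y_{t'})\,dt'-\frac\lambda\eps\big(U(X_t)-U(x_0)\big).
\]
Couple it as above to the process of constant rate $\tau Z_+$. Up to time $t_2=t_a/(2k)$ we have $X=O(\delta)$ in probability, and so $y\ge\lambda^2/3$ with probability tending to one. On this event $y_{t_2}$ is an even function of $X_{t_2}$, up to an error $O(e^{-c\lambda^2})$. Because $h'>0$, such an error does not grow along a common path. It changes the later law of $X$ by $O(\tau e^{-c\lambda^2})$ in total variation.

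Since $x_0\ll\delta$, the local limit theorem for the telegraph process shows that the law of $(X_{t_2},V_{t_2})$ is asymptotically symmetric in total variation. Hence $\rho_T$ is asymptotically even, and $W_1(\rho_T,\bar\rho_T)$ does not tend to zero.
\end{rmk}

\section{Conclusion}

The drift-diffusion equation \eqref{eq:macro} describes the pathway-based model with the optimal error $\eps\max(1,\lambda)$. It does so over the whole range of gradients in which the density obeys a closed equation. The drift is linear in weak gradients and inversely proportional to very large ones, while the diffusion matrix stays bounded above and below.

Three questions are not addressed here. The first is the limit for $\lambda\gtrsim1/\eps$, which by Theorem \ref{thm:opt} must retain the internal state. The second concerns signals that change faster than the maximal methylation rate. The third is the coupling to an attractant produced by the cells.

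\end{document}
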